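\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

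\title[Fiber coefficients]{The Hilbert coefficients of the fiber cone and \\ the Kruskal--Katona inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of analytic spread at least three in a Noetherian local ring with infinite residue field. We show that the Hilbert coefficients $f_0,f_1,f_2$ of its fiber cone satisfy the Kruskal--Katona inequalities, after a linear change of coordinates determined by the local cohomology of the associated graded ring $G(I)$. This extends an inequality proved by D'Cruz and Puthenpurakal for reduction number two. Among $\m$-primary ideals of reduction number $r$ with $G(I)$ Cohen--Macaulay, the inequalities characterize the triples $(f_0,f_1,f_2)$ as soon as $f_0$ reaches an explicit bound $c(r)$. For $r=2$ this gives all the triples. We also bound $f_3$, and we show that no linear inequality involves $f_3,f_4,\ldots$.
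\end{abstract}

\maketitle

\section{introduction}

Let $I$ be a proper ideal of a Noetherian local ring $(A,\m)$ whose residue field $k$ is infinite. We write $R=A[It]$ for the Rees algebra, $G=G(I)=R/IR$ for the associated graded ring and $F=F(I)=R/\m R$ for the \emph{fiber cone}. Let $l=\dim F$ be the analytic spread. The \emph{fiber coefficients} $f_i=f_i(I)$ are defined by
\[
\dim_k I^n/\m I^n=\sum_{i=0}^{l-1}(-1)^if_i\binom{n+l-1-i}{l-1-i}\qquad (n\gg0).
\]

The multiplicity $f_0$ has been compared with other invariants of $I$ in many papers; see \cite{CPV,DC,JV} and \cite[Chapter 5]{RV}. Relations among the $f_i$ themselves were found by D'Cruz and Puthenpurakal \cite{DP}. They proved that $f_1\le f_0-1$ if $l=2$ and $G$ has negative $a$-invariant. They also proved that
\begin{equation}\label{DPineq}
f_2\ \ge\ f_1-f_0+1
\end{equation}
if $A$ is Cohen--Macaulay of dimension at least three, $I$ is $\m$-primary, $G$ is Cohen--Macaulay and the reduction number $\red(I)$ is at most $2$. For $l=3$ an asymptotic form of these hypotheses suffices. Their examples show that \eqref{DPineq} fails in general, and we know of no later extension of it. We find an inequality that holds for every ideal with $l\ge3$, and we prove a converse.

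Set $a_i(I)=\sup\{n\mid H^i_{G_+}(G)_n\neq0\}$ and
\[
\rho(I)=\max\bigl(\{a_l(I)+l\}\cup\{a_i(I)+i+1\mid 1\le i\le l-1\}\bigr).
\]
Then $\rho(I)\le\reg G+1$. If $A$ is Cohen--Macaulay of dimension $d$, $I$ is $\m$-primary and $\depth G\ge d-1$, then $\rho(I)=\red(I)$; see \ref{red}. Given an integer $r\ge2$, put $N_s=\sum_{j=0}^s(-1)^j\binom{r-j}{s-j}f_j$. Thus
\[
N_0=f_0,\qquad N_1=rf_0-f_1,\qquad N_2=\binom r2f_0-(r-1)f_1+f_2 .
\]
If $N_1>0$, it has a unique Macaulay expansion
\begin{equation}\label{expansion}
N_1=\sum_{i=q}^{r-1}\binom{b_i}{i},\qquad b_{r-1}>\dots>b_q\ge q\ge1,
\end{equation}
and we put
\[
N_s^*=\sum_{i=q}^{r-1}\binom{b_i}{i+1-s}\qquad(s\ge0).
\]
These numbers depend only on $r$, $f_0$ and $f_1$.

\begin{thm}\label{T1}
Let $I$ be an ideal with $l\ge3$ and let $r\ge\max\{2,\rho(I)\}$. Then $N_1>0$, and the following hold.
\begin{enumerate}[\rm(1)]
\item $N_0\le N_0^*$ and $N_2\ge N_2^*$. The second inequality says that
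\[
f_2\ \ge\ (r-1)f_1-\binom r2f_0+\sum_{i=q}^{r-1}\binom{b_i}{i-1}.
\]
\item If $3\le s\le l-1$ and $N_i=N_i^*$ for $2\le i<s$, then $N_s\ge N_s^*$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\depth A$ or $\grade I$. For $r=2$ we have $N_2^*=1$, and we recover \eqref{DPineq}. The inequalities in (1) are those of Kruskal and Katona \cite[II.2]{St} for a simplicial complex having $N_s$ faces of cardinality $r-s$.

Let $\cC(d,r)$ be the class of $\m$-primary ideals $I$, in $d$-dimensional Cohen--Macaulay local rings with residue field $k$, such that $G(I)$ is Cohen--Macaulay and $\red(I)=r$. Put $c(r)=\sum_{j=1}^{r-1}\binom{2j+1}{j}$, so that $c(2)=3$ and $c(3)=13$. Our second result says that Theorem \ref{T1}(1) is optimal even on this class.

\begin{thm}\label{T2}
Let $d\ge3$ and $r\ge2$, and let $f_0,f_1,f_2$ be integers with $f_0\ge c(r)$. They are the first three fiber coefficients of an ideal in $\cC(d,r)$ if and only if
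\[
N_1>0,\qquad N_0\le N_0^*\qquad\text{and}\qquad N_2\ge N_2^*.
\]
\end{thm}

For $r=2$ the condition $f_0\ge3$ is automatic. So in the setting of \eqref{DPineq} we obtain the full list of triples (Corollary \ref{classify}). For $r=3$ some restriction on $f_0$ beyond the automatic one is needed (Example \ref{small}).

One would like to have $N_s\ge N_s^*$ for all $s\ge2$, without the proviso in Theorem \ref{T1}(2). This is false already for $s=3$. Our last result measures the failure.

\begin{thm}\label{T3}
\begin{enumerate}[\rm(1)]
\item In Theorem \ref{T1} assume $l\ge4$, and write $N_2-N_2^*=\binom a2+e$ with $0\le e<a$. Then
\[
N_3\ \ge\ N_3^*-\binom{a+1}3-\binom{e+1}2 .
\]
\item For all $d\ge4$, $r\ge2$ and $a\ge1$, some ideal in $\cC(d,r)$ has
\[
N_2=N_2^*+\binom a2\qquad\text{and}\qquad N_3=N_3^*-\binom{a+1}3+(r-2)\binom a2 .
\]
\item Let $d\ge4$ and $r\ge2$. If a real linear form $\sum_{i=0}^{d-1}c_if_i$ is bounded below on $\cC(d,r)$, then $c_i=0$ for all $i\ge3$.
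\end{enumerate}
\end{thm}

For $r=2$, part (1) says that $f_2-f_1+f_0-1=\binom a2+e$ forces $f_3\le\binom{a+1}3+\binom{e+1}2$, and part (2) shows that this is sharp whenever $e=0$. We do not determine the exact range of $f_3$, nor the exact set of triples when $r\ge3$ and $f_0<c(r)$.

The numerical part of the proof of Theorem \ref{T1} uses the minimal Hilbert functions of Roberts \cite{Ro} and of Cioffi, Lella, Marinari and Roggero \cite{CLMR}. Those authors also compare a scheme with its hyperplane section as we do. For algebras of bounded regularity the Hilbert functions are known \cite{Mu}. However, $\reg F$ is unbounded on $\cC(d,2)$ (Remark \ref{JNq}), so such results do not apply to $F$. What we use is that the two highest local cohomology modules of each general linear section of $F$ are controlled by $G$.

The paper is organized as follows. Section 2 fixes notation, and Section 3 contains two vanishing lemmas. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6 treats small reduction numbers and compares our results with \cite{DP}. Theorem \ref{T3} is proved in Section 7. The appendix constructs the thickened sets of points needed in Section 5.

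\section{preliminaries}

We write $\dim$ for vector space dimension when it is applied to a graded piece, $\mu$ for the minimal number of generators, and $H(M,z)$ for a Hilbert series. We set $\binom ab=0$ for $b<0$. For $b\ge0$ we regard $\binom ab$ as a polynomial in $a$.

\begin{s}\label{lc}
Local cohomology is taken with respect to $R_+$; see \cite{BSh}. Let $M$ be a finitely generated graded $R$-module. Each $H^i(M)_n$ is a finitely generated $A$-module, and it vanishes for $n\gg0$. An element $x\in R_1$ is \emph{filter-regular} on $M$ if $(0:_Mx)_n=0$ for $n\gg0$. For such $x$ and $i\ge1$ there is an exact sequence
\begin{equation}\label{les}
H^i(M)_n\to H^i(M/xM)_n\to H^{i+1}(M)_{n-1}\to H^{i+1}(M)_n .
\end{equation}
\end{s}

\begin{s}\label{red}
Let $A$ be Cohen--Macaulay of dimension $d\ge2$, and let $I$ be $\m$-primary. Trung \cite[3.2]{T1} proved that $a_d(I)+d\le\red_J(I)\le\reg G$ for every minimal reduction $J$. Marley \cite[2.1]{Mar} proved that $a_{d-1}(I)<a_d(I)$ if $\depth G=d-1$. Hence
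\[
\depth G\ge d-1\quad\Longrightarrow\quad \rho(I)=a_d(I)+d=\red_J(I)=\red(I).
\]
\end{s}

\begin{s}\label{mac}
Let $C$ be a standard graded $k$-algebra, and let $\dim C_m=\sum_{i=q}^m\binom{b_i}i$ be a Macaulay expansion. Macaulay's theorem (\cite[4.2]{BH}, \cite[II.2]{St}) gives
\[
\dim C_{m+1}\le\sum_i\binom{b_i+1}{i+1},\qquad
\dim C_{m-s}\ge\sum_i\binom{b_i-s}{i-s}\quad(0\le s\le m).
\]
We recall the reason for the second inequality. By Macaulay's theorem, $C$ has the Hilbert function of an order ideal of monomials which is an initial reverse lexicographic segment in each degree. Its part of degree $m$ consists of the products $w_iw$, where $q\le i\le m$, $w_i=\prod_{p>i}y_{b_p-p+2}$, and $w$ is a monomial of degree $i$ in $y_1,\dots,y_{b_i-i+1}$. Letting $w$ have degree $i-s$ instead, we get distinct members of degree $m-s$.
\end{s}

\begin{s}\label{sections}
As $k$ is infinite, we can choose $x_1,\dots,x_l\in I$ such that $x_lt,\dots,x_1t$ is a filter-regular sequence on both $R$ and $F$. These elements generate a minimal reduction of $I$. For $1\le j\le l$ set
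\[
R^{(j)}=R/(x_{j+1}t,\dots,x_lt),\qquad F^{(j)}=R^{(j)}/\m R^{(j)},\qquad C^{(j)}=F^{(j)}/H^0(F^{(j)}).
\]
The ideal $R^{(j)}_+$ is generated by $j$ elements up to radical. So $H^i$ vanishes on $R^{(j)}$-modules for $i>j$, and $H^j$ is right exact on them.

The algebras $F^{(j)}$ and $C^{(j)}$ have Hilbert polynomial
\[
P_j(n)=\sum_{i=0}^{j-1}(-1)^if_i\binom{n+j-1-i}{j-1-i}.
\]
In particular $P_j(r-j+1)=N_{j-1}$. The Grothendieck--Serre formula \cite[4.4.3]{BH} reads
\begin{equation}\label{GS}
P_j(n)=\dim C^{(j)}_n+\sum_{i=1}^j(-1)^{i-1}\dim H^i(F^{(j)})_n\qquad(n\in\mathbb Z).
\end{equation}
\end{s}

\section{Two lemmas}

The first lemma rests on Trung's comparison of $R$ with $G$ \cite[3.1]{T2}. We include the short argument.

\begin{lemma}\label{L1}
Let $1\le i\le j\le l$ and $c\ge0$. If $a_p(I)+p\le c$ for $i\le p\le i+l-j$, then $H^i(R^{(j)})_n=0$ for $n>c-i$.
\end{lemma}

\begin{proof}
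The sequences $0\to R_+\to R\to A\to0$ and $0\to R_+(1)\to R\to G\to0$ give exact sequences
\[
H^p(R)_{n+1}\to H^p(R)_n\to H^p(G)_n
\]
whenever $p\ge2$ or $n\ge0$. Descending induction on $n$ shows that $H^p(R)_n=0$ for $n>c-p$ and $i\le p\le i+l-j$. Now apply \eqref{les} $l-j$ times.
\end{proof}

\begin{lemma}\label{L2}
Let $r\ge\max\{2,\rho(I)\}$ and $2\le j\le l$.
\begin{enumerate}[\rm(1)]
\item $H^i(R^{(j)})_n=0$ for $1\le i<j$ and $n\ge r-i$. Also $H^j(R^{(j)})_n=0$ for $n\ge r-j+1$.
\item $H^{j-1}(F^{(j)})_n=H^j(F^{(j)})_n=0$ for $n\ge r-j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use Lemma \ref{L1}, with $c=r-1$ if $i<j$ and with $c=r$ if $i=j$.

For (2) let $n\ge r-j+1$. Both $F^{(j)}$ and $\m R^{(j)}$ are graded quotients of finite direct sums of copies of $R^{(j)}$. By right exactness, $H^j(F^{(j)})_n=H^j(\m R^{(j)})_n=0$. It remains to use (1) and the exact sequence
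\[
H^{j-1}(R^{(j)})_n\to H^{j-1}(F^{(j)})_n\to H^j(\m R^{(j)})_n . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{s}\label{setup}
\textbf{Setup.} Let $l\ge3$ and $r\ge\max\{2,\rho(I)\}$. Lemma \ref{L2} and \eqref{GS} give
\begin{equation}\label{C2}
\dim C^{(2)}_n=P_2(n)=N_1+(n-r+1)N_0\qquad(n\ge r-1).
\end{equation}
In particular $N_1=\dim C^{(2)}_{r-1}>0$. With $b_i$ as in \eqref{expansion}, define $\Theta(z)=\sum_{n\ge0}\theta_nz^n$ by
\begin{equation}\label{theta}
\Theta(z)\equiv\sum_{i=q}^{r-1}\frac{z^{r-1-i}}{(1-z)^{b_i-i+1}}\pmod{z^r},
\qquad \theta_n=N_1+(n-r+1)N_0\quad(n\ge r-1).
\end{equation}
The first rule says that $\theta_{r-1-s}=\sum_i\binom{b_i-s}{i-s}$ for $0\le s\le r-1$. So the two rules agree at $n=r-1$.
\end{s}

We first prove a bound for the whole Hilbert function.

\begin{theorem}\label{series}
There are polynomials $D_2,\dots,D_l$ with nonnegative coefficients such that, for $2\le j\le l$,
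\[
H(C^{(j)},z)=\frac{\Theta(z)+D_2(z)}{(1-z)^{j-2}}+\sum_{p=3}^j\frac{D_p(z)}{(1-z)^{j-p+1}} .
\]
In particular $H(F,z)\ge\Theta(z)/(1-z)^{l-2}$ coefficientwise.
\end{theorem}

\begin{proof}
The case $j=2$ follows from \eqref{C2} and \ref{mac}. Let $j\ge3$. The element $x_jt$ is regular on $C^{(j)}$, and $C^{(j-1)}$ is the quotient of $C^{(j)}/x_jtC^{(j)}$ by its largest ideal of finite length. If $D_j$ is the Hilbert series of that ideal, then
\[
(1-z)H(C^{(j)},z)=H(C^{(j-1)},z)+D_j(z). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{C2} and \ref{mac},
\[
N_1+N_0=\dim C^{(2)}_r\le\sum_i\binom{b_i+1}{i+1}=N_1+N_0^* .
\]
So $N_0\le N_0^*$.

Let $\theta^{(j)}_n$ be the coefficient of $z^n$ in $\Theta/(1-z)^{j-2}$, and let $P_j^*$ be the polynomial that agrees with it for $n\gg0$. Then $P_2^*=P_2$ and $\theta^{(j)}_n-\theta^{(j)}_{n-1}=\theta^{(j-1)}_n$. By induction on $j$, we have $\theta^{(j)}_n=P^*_j(n)$ for all integers $n\ge r-j+1$. The congruence in \eqref{theta} now gives
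\begin{equation}\label{star}
P^*_j(r-j+1)=\theta^{(j)}_{r-j+1}=\sum_i\binom{b_i}{i-j+2}=N^*_{j-1}.
\end{equation}

Suppose that $P_s=P_s^*$ for some $2\le s\le l-1$. Then $P_{s+1}$ and $P^*_{s+1}$ have the same first difference. Evaluating at $r-s$, we see that $P_{s+1}-P_{s+1}^*$ is the constant $N_s-N_s^*$. This constant is nonnegative by Theorem \ref{series}. The case $s=2$ gives $N_2\ge N_2^*$, and induction on $s$ gives (2).
\end{proof}

For $\m$-primary ideals we get in particular a linear inequality for each reduction number.

\begin{corollary}\label{linear}
Let $A$ be Cohen--Macaulay of dimension $d\ge3$. Let $I$ be $\m$-primary with $\depth G\ge d-1$ and $\red(I)=r\ge2$. Then Theorem \ref{T1} holds for this $r$. Moreover $f_0\ge r+1$ and
\[
f_2\ \ge\ (r-1)f_1-\binom r2f_0+\binom{r+1}3 .
\]
\end{corollary}

\begin{proof}
By \ref{red}, $\rho(I)=r$ and $H^d(G)_{r-d}\ne0$. Right exactness and Nakayama's lemma give $H^d(F)_{r-d}=H^d(R)_{r-d}\otimes_Ak\neq0$. By \eqref{les}, the top nonzero degree of $H^{j-1}(F^{(j-1)})$ exceeds that of $H^j(F^{(j)})$. So the one-dimensional Cohen--Macaulay algebra $C^{(1)}$ has $a$-invariant at least $r-1$. Its $h$-vector therefore has at least $r+1$ positive entries, and $f_0\ge r+1$.

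If $b_{r-1}\le r$, then $b_i\le i+1$ for all $i$, so that $N_0\le N_0^*\le r-1$. This is impossible. Hence $N_2\ge N_2^*\ge\binom{r+1}{r-2}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Necessity follows from Theorem \ref{T1} and \ref{red}. For sufficiency we first construct an ideal with $N_2=N_2^*$, and then increase $f_2$.

\begin{s}\label{config}
Let $V_n$ be the space of polynomials of degree at most $n$ on $k^m$. A \emph{configuration} $Z$ in $\mathbb A^m$ consists of an Artinian local $k$-algebra $(B,\n)$ with residue field $k$, proper ideals $\fb_1,\dots,\fb_e$ of $B$, and points $p_s\in(B/\fb_s)^m$ whose reductions $\ov p_s\in k^m$ are distinct. We write $\ov Z=\{\ov p_1,\dots,\ov p_e\}$ and $|Z|=e$.

Let $\Lambda=\prod_sB/\fb_s$, and let $\Lambda_n$ be the image of the evaluation map $B\otimes_kV_n\to\Lambda$. Let $L_n(Z)\subseteq V_n$ be the reduction modulo $\n$ of the kernel of this map. Put
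\[
g_Z(n)=\dim\Lambda_n/\n\Lambda_n=\dim V_n/L_n(Z).
\]
Let $r(Z)$ be the least $n$ such that $\ov Z$ imposes independent conditions on $V_n$. By Nakayama's lemma, $\Lambda_n=\Lambda$ if and only if $n\ge r(Z)$. In that range $g_Z(n)=|Z|$.
\end{s}

\begin{s}\label{sep}
Let $Y\subset k^m$ be finite and $p\in Y$. The \emph{separation degree} of $p$ in $Y$ is the least degree of a polynomial that vanishes on $Y\setminus\{p\}$ but not at $p$. Some point of $\ov Z$ has separation degree $r(Z)$ in $\ov Z$. Deleting another point lowers this degree by at most one, as we see by multiplying by a linear polynomial. So every integer between $0$ and $r(Z)$ is the separation degree of a point in some subset of $\ov Z$.
\end{s}

\begin{s}\label{local}
Let $\cG$ be a standard graded algebra over an Artinian local $k$-algebra $(\cG_0,\n)$ with residue field $k$. Suppose that $\cG$ is a finite free module over a polynomial subring $S=k[x_1,\dots,x_d]$ with $x_i\in\cG_1$, and that the largest degree of a homogeneous basis element is $r$. Let $A$ be the localization of $\cG$ at $\n+\cG_+$, and let $I=\cG_+A$. Then $G(I)\cong\cG$ and $F(I)\cong\cG/\n\cG$, and $I\in\cC(d,r)$ by \ref{red}.

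For a configuration $Z$ this applies, with $r=r(Z)$, to
\[
\cG_Z=\Bigl(\bigoplus_{n\ge0}\Lambda_nx_1^n\Bigr)[x_2,\dots,x_d].
\]
Indeed $x_1,\dots,x_d$ is a regular sequence on $\cG_Z$, with quotient $\bigoplus_n\Lambda_n/\Lambda_{n-1}$. The fiber cone has Hilbert series $\sum_ng_Z(n)z^n/(1-z)^{d-1}$.
\end{s}

The following proposition is proved in the appendix.

\begin{proposition}\label{exist}
Let $r\ge2$, $N_1>0$ and $c(r)\le N_0\le N_0^*$, and define $\Theta$ by \eqref{theta}. There is a configuration $Z$ with $r(Z)=r$ and $\sum_ng_Z(n)z^n=(1-z)\Theta(z)$.
\end{proposition}

The next lemma uses Nagata's idealization to add an arbitrary linearly presented module to the fiber cone.

\begin{lemma}\label{add}
Let $Z$ be a configuration with $r(Z)=r\ge2$, and let $I\in\cC(d,r)$ be the ideal obtained from $\cG_Z$. Let $M$ be the cokernel of a graded map $S(-1)^\beta\to S^\alpha$. Then there is $I'\in\cC(d,r)$ with $F(I')\cong F(I)\oplus M(-1)$ as graded $S$-modules.
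\end{lemma}

\begin{proof}
By \ref{sep} we may choose $p\in Y\subseteq\ov Z$ of separation degree $2$. Regard $Y$ and $Y\setminus\{p\}$ as configurations over $k$. Then $D=\cG_Y$ and $D'=\cG_{Y\setminus\{p\}}$ are quotients of $\cG=\cG_Z$ killed by $\n$. They are free over $S$, with generators in degrees at most $r$.

Evaluation at $p$ is a map of $S$-algebras $\cG\to S$, through which we view $S$-modules as $\cG$-modules. The kernel of $D\to D'$ is generated over $S$ by $\chi_px_1^2$, where $\chi_p$ is the characteristic function of $p$. So we have an exact sequence of $\cG$-modules
\[
0\to S(-2)\to D\to D'\to0 .
\]
Push out the direct sum of $\beta$ copies of it along $S(-2)^\beta\to S(-1)^\alpha$. This gives
\[
0\to S(-1)^\alpha\to W\to (D')^\beta\to0 .
\]
Thus $W$ is free over $S$, with generators in degrees at most $r$. As a $\cG$-module it is generated in degrees $0$ and $1$, and $\n W=0$. The submodule $\cG W_0$ is the image of $D^\beta$, so $W/\cG W_0\cong M(-1)$.

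The idealization $\cG\ltimes W$ therefore satisfies the conditions of \ref{local}, with the same $r$. The maximal ideal of its degree zero part is $\n\oplus W_0$. The quotient by the ideal that this generates is $\cG/\n\cG\oplus W/\cG W_0$.
\end{proof}

\begin{s}\label{change}
Suppose that $H(M,z)=h(z)/(1-z)^{d-p}$ in Lemma \ref{add}. The numerator of the Hilbert series of the fiber cone then increases by $(1-z)^pzh(z)$. So $f_i$ is unchanged for $i<p$, while $f_p$ and $f_{p+1}$, when defined, increase by $(-1)^ph(1)$ and $(-1)^p(zh)'(1)$ respectively.
\end{s}

\begin{proof}[Proof of sufficiency in Theorem \ref{T2}]
Proposition \ref{exist} and \ref{local} give $I\in\cC(d,r)$ with $H(F(I),z)=\Theta(z)/(1-z)^{d-2}$. This ideal has the required $f_0$ and $f_1$. By \eqref{star} it has $N_s=N_s^*$ for $1\le s\le d-1$. Given $\delta\ge0$, apply Lemma \ref{add} with $M=(S/(x_1,x_2))^\delta$. By \ref{change} this preserves $f_0$ and $f_1$, and increases $f_2$ by $\delta$.
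\end{proof}

\section{Results when the reduction number is small}

For $r=2$ we have $b_1=N_1=2f_0-f_1$, so $N_0^*=\binom{2f_0-f_1}2$ and $N_2^*=1$. Theorem \ref{T2} and Corollary \ref{linear} give the following.

\begin{corollary}\label{classify}
Let $d\ge3$. The triples $(f_0,f_1,f_2)$ of ideals in $\cC(d,2)$ are exactly the triples of integers with
\[
f_0\ge3,\qquad f_1\le 2f_0-\frac{1+\sqrt{8f_0+1}}2,\qquad f_2\ge f_1-f_0+1 .
\]
The set is the same if we require only $\depth G\ge d-1$ in the definition of $\cC(d,2)$.
\end{corollary}

We can also describe the extremal case.

\begin{corollary}
Let $l\ge3$ and $\rho(I)\le2$. Then $\depth F/H^0(F)\ge l-1$ if and only if $f_2=f_1-f_0+1$ and $f_i=0$ for $3\le i\le l-1$.
\end{corollary}

\begin{proof}
Take $r=2$. Then $D_2=0$ in Theorem \ref{series}, and $(1-z)^2\Theta$ is a polynomial of degree at most two. The numerical conditions say that $P_l=P_l^*$. By Theorem \ref{series} this means that $D_3=\dots=D_l=0$. Equivalently, $x_lt,\dots,x_2t$ is a regular sequence on $C^{(l)}$. As this sequence is filter-regular, it is regular exactly when $\depth C^{(l)}\ge l-1$.
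\end{proof}

The same method removes the grade hypotheses from the inequalities in \cite[Theorems 5.5 and 6.7]{DP}.

\begin{proposition}\label{nograde}
\begin{enumerate}[\rm(1)]
\item If $l\ge2$ and $a_i(I)+i\le1$ for $2\le i\le l$, then $f_1\le f_0-1$.
\item If $l=3$ and $a_3(I)<0$, then $f_2\ge f_1-f_0+1-\mu(H^2(R)_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{L1}, $H^2(R^{(2)})_0=0$. Hence $H^2(F^{(2)})_0=0$, and \eqref{GS} gives $f_0-f_1=P_2(0)\ge1$.

(2) By Lemma \ref{L1}, $H^3(R)_0=0$. Hence $H^3(F)_0=H^3(\m R)_0=0$, and $H^2(F)_0$ is a quotient of $H^2(R)_0\otimes_Ak$. Now apply \eqref{GS} to $P_3(0)=f_0-f_1+f_2$.
\end{proof}

Under the hypotheses of \cite[5.5]{DP} one has $\grade G(I^n)_+\ge3$ for $n\gg0$ \cite[5.8]{DP}. Then $H^2(A[I^nt])=0$ by the proof of Lemma \ref{L1}. Local cohomology commutes with taking Veronese subrings, so $H^2(R)_0=0$. Thus (2) contains that theorem.

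\begin{example}
Two ideals that violate \eqref{DPineq} are computed in \cite[5.15, 5.16]{DP}. Both have $d=3$.

The first has reduction number $2$, $\depth G=1$ and $(f_0,f_1,f_2)=(4,3,-1)$. So $d-1$ cannot be replaced by $d-2$ in Corollary \ref{linear}.

The second has reduction number $5$, $\depth G=2$ and $(f_0,f_1,f_2)=(17,34,17)$. Theorem \ref{T1} applies with $r=5$. Here $N_1=51=\binom74+\binom53+\binom42$, and the theorem gives $f_2\ge15$.
\end{example}

\begin{example}\label{small}
The bound $f_0\ge c(r)$ in Theorem \ref{T2} cannot be replaced by $f_0\ge r+1$. We claim that
\[
I\in\cC(d,3),\ f_0=4\quad\Longrightarrow\quad N_1\le3(N_2-2).
\]
This excludes $(f_0,f_1,f_2)=(4,2,-3)$, which has $N_0=4$, $N_1=N_0^*=10$ and $N_2=N_2^*=5$.

To prove the claim, let $\ov G=G/(x_2t,\dots,x_dt)$ and $\Lambda=\ov G/(x_1t-1)$. Since $x_1t$ is regular on $\ov G$, each $\ov G_n$ maps isomorphically onto a submodule $\Lambda_n$ of $\Lambda$. We have $F^{(1)}_n=\Lambda_n/\m\Lambda_n$ and $\Lambda_2\neq\Lambda_3=\Lambda$. The images of $\Lambda_0,\dots,\Lambda_3$ in $\Lambda/\m\Lambda$ increase strictly, so they have dimensions $1,2,3,4$. Hence $\Lambda$ is generated over $A$ by $1,u,u^2,u^3$ for some $u\in\Lambda_1$. Put
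\[
\fc=(\Lambda_2:_A\Lambda)=(\Lambda_2:_Au^3)\subseteq\m .
\]
Let $y=\sum_{i=0}^3c_iu^i\in\Lambda_1$. From $y\in\Lambda_2$ we get $c_3\in\fc$, and then from $yu\in\Lambda_2$ we get $c_2\in\fc$. Therefore $\Lambda_1=A+Au+Y$, where $Y=\Lambda_1\cap\fc\Lambda$ satisfies $Y^2\subseteq\m\Lambda_2$.

So $F^{(1)}_1$ is spanned by two elements and a subspace of square zero. The same holds in the quotient $C^{(2)}/x_2tC^{(2)}$, whose Hilbert function $1,g_1,g_2,\dots$ therefore satisfies $g_2\le2g_1-1$. By \eqref{C2}, $N_1=1+g_1+g_2\le3g_1$. By \eqref{GS} and Lemma \ref{L2}, $N_2\ge\dim C^{(3)}_1\ge2+g_1$. The claim follows.
\end{example}

\section{Results when the analytic spread is at least four}

We need a lemma on dual modules over a polynomial ring in three variables.

\begin{lemma}\label{dual}
Let $S=k[X_1,X_2,X_3]$, and let $U=\Hom_S(M,S)$ for a finitely generated graded $S$-module $M$. Fix $n$ and put $u_i=\dim U_{n-i}$. If $u_0\le\binom a2+e$ with $0\le e<a$, then $\sum_{i\ge1}u_i\le\binom a3+\binom e2$.
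\end{lemma}

\begin{proof}
The module $\ov U=U/X_3U$ embeds in $\Hom_S(M,S/X_3S)$, so it is torsion-free over $k[X_1,X_2]$. If $\ov U_p\ne0$, then $\dim\ov U_{p+1}>\dim\ov U_p$. Otherwise $X_1\ov U_p=X_2\ov U_p$, so $X_2/X_1$ acts on $\ov U_p$, and its characteristic polynomial produces torsion.

Hence the numbers $w_i=u_i-u_{i+1}=\dim\ov U_{n-i}$ decrease strictly until they reach zero. In particular $u_1=\sum_{i\ge1}w_i\le\binom{w_0}2$. If $w_0\le a-1$, this gives $u_1\le\binom{a-1}2$. If $w_0\ge a$, then $u_1\le u_0-a\le\binom{a-1}2+e-1$. Repeating the argument, we get
\[
u_i\le\binom{a-i}2+\max\{e-i,0\}\qquad(0\le i\le a-1),
\]
and $u_i=0$ for $i\ge a-1$. Now sum over $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(1)}]
Put $\delta=N_2-N_2^*$ and $h_n=\dim H^1(F^{(3)})_n$. Theorem \ref{series} and \eqref{star} give $\dim C^{(j)}_{r-j+1}\ge N^*_{j-1}$. Apply \eqref{GS} and Lemma \ref{L2} with $j=3$ and with $j=4$. We obtain
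\[
h_{r-2}\le\delta\qquad\text{and}\qquad N_3\ge N_3^*-\dim H^2(F^{(4)})_{r-3}.
\]
By \eqref{les}, $\dim H^2(F^{(4)})_{n-1}\le h_n+\dim H^2(F^{(4)})_n$. Therefore
\begin{equation}\label{N3}
N_3\ge N_3^*-\delta-\sum_{n\ge r-1}h_n .
\end{equation}

Generators of $\m$ give a graded exact sequence
\[
0\to Q\to(R^{(3)})^{\mu(\m)}\to\m R^{(3)}\to0 .
\]
For $n\ge r-2$ we have $H^2(R^{(3)})_n=H^3(R^{(3)})_n=0$. So the connecting maps give
\[
H^1(F^{(3)})_n\twoheadrightarrow H^2(\m R^{(3)})_n\cong H^3(Q)_n\qquad(n\ge r-2).
\]
The surjection is bijective for $n\ge r-1$, because $H^1(R^{(3)})_n=0$ there. For $n\ge r-2$ it follows that $\m$ kills $H^3(Q)_n$, and so $H^3(Q)_n=H^3(Q/\m Q)_n$ by right exactness.

The module $Q/\m Q$ is finitely generated over $S=k[X_1,X_2,X_3]$, where $X_i$ acts as $x_it$. By local duality, $H^3(Q/\m Q)_n$ is dual to $U_{-n-3}$, where $U=\Hom_S(Q/\m Q,S)$. Thus $\dim U_{-r-1}\le\delta$, and $\dim U_{-r-1-i}=h_{r-2+i}$ for $i\ge1$. Lemma \ref{dual} gives $\sum_{n\ge r-1}h_n\le\binom a3+\binom e2$. Substitute this in \eqref{N3}.
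\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(2)} and {\rm(3)}]
Let $I\in\cC(d,r)$ be an ideal given by Proposition \ref{exist}, so that $N_s=N_s^*$ for $1\le s\le d-1$.

Let $T=k[x_1,x_2]$. Let $M_a$ be the module $\Ext^2_T(T/(x_1,x_2)^{a-1},T)$, shifted so that it is generated in degree zero. Dualizing the Hilbert--Burch resolution, we see that $M_a$ is the cokernel of a map $T(-1)^a\to T^{a-1}$. Its Hilbert series is $h(z)=\sum_{i=0}^{a-2}(a-1-i)z^i$, so
\[
h(1)=\binom a2,\qquad (zh)'(1)=\binom{a+1}3 .
\]
For $2\le p\le d-2$, the $S$-module $M_{a,p}=M_a\otimes_TS/(x_3,\dots,x_p)$ has a linear presentation and Hilbert series $h(z)/(1-z)^{d-p}$.

Apply Lemma \ref{add} with $M=M_{a,2}$. By \ref{change}, $f_0$ and $f_1$ are unchanged, $f_2$ increases by $\binom a2$, and $f_3$ increases by $\binom{a+1}3$. The coefficients of $f_2$ and $f_3$ in $N_3$ are $r-2$ and $-1$. This proves (2).

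For (3), let $s$ be the largest index with $c_s\ne0$, and suppose that $s\ge3$. Taking $M=(S/(x_1,\dots,x_s))^a$ changes the linear form by $(-1)^sc_sa$. So $(-1)^sc_s>0$. Taking $M=M_{a,s-1}$ changes it by
\[
(-1)^{s-1}\Bigl(c_{s-1}\binom a2+c_s\binom{a+1}3\Bigr),
\]
which tends to $-\infty$ as $a\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}\label{JNq}
Jayanthan and Nanduri ask, at the end of \cite[Section 2]{JN}, whether $\reg F(I)\le\reg G(I)$ whenever $\grade I>0$. The answer is no. For $r=2$, $a\ge2$ and any $d\ge3$, Lemma \ref{add} with $M=M_a\otimes_TS$ gives an ideal with $G$ Cohen--Macaulay, $\reg G=2$ and $\reg F\ge\reg M+1=a-1$.
\end{remark}

\section{appendix: thickened sets of points}

We prove Proposition \ref{exist}, using the notation of \ref{config}. We add points one hyperplane at a time, in the manner of the constructions for reduced schemes in \cite{GMR}. The first lemma supplies the points in each hyperplane. Because they are thickened, a bounded number of them suffices however large the hyperplane is.

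\begin{lemma}\label{block}
Let $m,j\ge1$ and
\[
\binom{\min\{m,j\}+j+1}{j+1}\le e\le\binom{m+j+1}{j+1}.
\]
There is a configuration $Z$ in $\mathbb A^m$, with all $\fb_s=0$, such that $|Z|=e$, $r(Z)=j+1$ and $L_n(Z)=0$ for $n\le j$.
\end{lemma}

\begin{proof}
If $m\le j$, then $e=\dim V_{j+1}$. Take $B=k$ and $e$ general points.

Let $m>j$. There are $e_0=\binom{2j+1}j$ monomials of degree at most $j+1$ in $j$ variables, and equally many of degree at most $j$ in $j+1$ variables. So $e_0$ general points $(v_s,\sigma_s)\in k^j\times k$ have the following two properties.
\begin{enumerate}[(a)]
\item The $v_s$ impose independent conditions on polynomials of degree at most $j+1$.
\item No nonzero polynomial of degree at most $j$ vanishes at all the $(v_s,\sigma_s)$.
\end{enumerate}
Let $B=k[\tau_1,\dots,\tau_{m-j}]/(\tau_1,\dots,\tau_{m-j})^{j+1}$ and
\[
p_s=(v_s,\sigma_s\tau_1,\dots,\sigma_s\tau_{m-j})\in B^m .
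\]
Add $e-e_0$ points of $k^m$ so that $\ov Z$ still imposes independent conditions on $V_{j+1}$. This is possible by (a), since $e\le\dim V_{j+1}$. The $e_0$ points $v_s$ of $k^j$ do not impose independent conditions in degree $j$, so $r(Z)=j+1$.

Use coordinates $(v,y)$ on $k^j\times k^{m-j}$. Suppose that
\[
\Phi=\sum_{\beta,\gamma}\tau^\beta\phi_{\beta\gamma}(v)y^\gamma\in B\otimes V_j
\]
vanishes at $p_1,\dots,p_{e_0}$. Fix a multi-index $\alpha$ with $|\alpha|\le j$. Taking the coefficient of $\tau^\alpha$ in $\Phi(p_s)$, we see that $\sum_{\beta+\gamma=\alpha}\phi_{\beta\gamma}(v)\sigma^{|\gamma|}$ vanishes at each $(v_s,\sigma_s)$. This polynomial has degree at most $j$, so it is zero by (b). Its coefficient of $\sigma^{|\alpha|}$ is $\phi_{0\alpha}$. Hence $\Phi\equiv0$ modulo $\n$.
\end{proof}

We call such a configuration an \emph{$(m,j)$-block}.

\begin{lemma}\label{start}
Let $Z''$ be an $(m,j)$-block, and let $u,u'\ge0$ with $u+u'\le j-1$. There is a configuration $Z$ in $\mathbb A^{m+1}$ with $|Z|=|Z''|+u$, $r(Z)=j+1$ and
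\[
\sum_ng_Z(n)z^n\equiv\frac1{(1-z)^{m+1}}+\sum_{i=1}^u\frac{z^i}{1-z}+\sum_{i=u+1}^{u+u'}z^i\pmod{z^{j+1}}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the last coordinate on $\mathbb A^{m+1}$, and let $\mathbf e$ be the last unit vector. Place $Z''$, which is defined over $(B'',\n'')$ say, in the hyperplane $\lambda=0$. By \ref{sep}, choose $\ov p\in Y\subseteq\ov{Z''}$ of separation degree $u+u'+1$. Let $B=B''[\epsilon]/(\epsilon^2,\epsilon\n'')$. The configuration $Z$ consists of the following points.
\begin{itemize}
\item The points of $Z''$ lying over $Y$, with values in $B$. The point $p$ over $\ov p$ is replaced by $p+\epsilon\mathbf e$.
\item The other points of $Z''$, with values in $B/(\epsilon)$.
\item A set $Y'$ of $u$ points of the line $\ov p+k\mathbf e$ other than $\ov p$, with values in $k$.
\end{itemize}
We can interpolate first on $\ov{Z''}$ by $V_{j+1}$, and then on $Y'$ by $\lambda V_j$. Since $r(Z'')=j+1$, it follows that $r(Z)=j+1$.

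Let $n\le j$. We claim that $L_n(Z)$ consists of the products $\lambda\psi$, where $\psi\in V_{n-1}$ vanishes on $Y'$ and, if $n\le u+u'$, also at $\ov p$.

Suppose that $\Phi''+\epsilon\eta$ vanishes on $Z$, where $\Phi''\in B''\otimes V_n$ and $\eta\in V_n$. Let $\phi$ be its reduction. Working modulo $\epsilon$ and using $L_n(Z'')=0$, we get $\phi=\lambda\psi$. Clearly $\psi$ vanishes on $Y'$. Working modulo $\n''$, we find that
\[
\eta=0\ \text{ on }Y\setminus\{\ov p\},\qquad \eta(\ov p)=-\psi(\ov p).
\]
If $n\le u+u'$, this forces $\psi(\ov p)=0$. Conversely, for $\psi$ as in the claim there is an $\eta\in V_n$ satisfying these equations, and then $\lambda\psi+\epsilon\eta$ vanishes on $Z$. This proves the claim.

Any $h$ collinear points impose $\min\{n,h\}$ conditions on $V_{n-1}$. So $g_Z(n)-\binom{m+n}n$ equals $\min\{n,u+1\}$ for $n\le u+u'$, and it equals $u$ for $u+u'<n\le j$. This is the stated formula.
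\end{proof}

\begin{lemma}\label{glue}
Let $Z''$ be an $(m,j)$-block. Let $Z'$ be a configuration in $\mathbb A^{m'}$ with $m'\le m+1$ and $r(Z')\le j$. There is a configuration $Z$ in $\mathbb A^{m+1}$ with $|Z|=|Z'|+|Z''|$, $r(Z)=j+1$ and
\[
g_Z(n)=\binom{m+n}n+g_{Z'}(n-1)\qquad(0\le n\le j),
\]
where $g_{Z'}(-1)=0$.
\end{lemma}

\begin{proof}
Embed $Z'$ linearly in $\mathbb A^{m+1}$. This does not change $g_{Z'}$ or $r(Z')$. Place $Z''$ in an affine hyperplane $\lambda=0$, defined over $k$, that misses $\ov{Z'}$. Let $B'$ and $B''$ be the two base rings. Let $Z$ be the union of $Z'$ and $Z''$ after extension of scalars to $B=B'\otimes_kB''$. Interpolating as in Lemma \ref{start}, we get $r(Z)=j+1$.

It suffices to show that $L_n(Z)=\lambda L_{n-1}(Z')$ for $n\le j$. The inclusion $\supseteq$ is clear. Let $\Phi\in B\otimes V_n$ vanish on $Z$. Write $\Phi=\sum_\nu\omega_\nu\otimes\Phi_\nu$, where the $\omega_\nu$ form a $k$-basis of $B'$ and $\Phi_\nu\in B''\otimes V_n$. Each $\Phi_\nu$ vanishes on $Z''$, so its reduction modulo $\n''$ is divisible by $\lambda$. Thus $\Phi\equiv\lambda\Psi$ modulo $\n''$, with $\Psi\in B'\otimes V_{n-1}$. Since $\lambda$ takes unit values on $Z'$, the polynomial $\Psi$ vanishes on $Z'$. Hence the reduction of $\Phi$ lies in $\lambda L_{n-1}(Z')$.
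\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $m_j=b_j-j-1$ for $q\le j\le r-1$. This is a nondecreasing sequence of integers that are at least $-1$, and
\[
N_0^*=\sum_j\binom{m_j+j+1}{j+1}.
\]
Since $N_0^*\ge c(r)>r-1$, some $m_j$ is positive. Let $j_0$ be the first such index. Let $u$ and $u'$ be the numbers of indices with $m_j=0$ and with $m_j=-1$ respectively. Then $u+u'=j_0-q\le j_0-1$, and
\[
u+\sum_{j\ge j_0}\binom{\min\{m_j,j\}+j+1}{j+1}\le c(r)\le N_0\le N_0^*=u+\sum_{j\ge j_0}\binom{m_j+j+1}{j+1}.
\]
By Lemma \ref{block} we can therefore choose an $(m_j,j)$-block for each $j_0\le j\le r-1$, with $N_0-u$ points in total.

Apply Lemma \ref{start} to the first block. Then attach the other blocks in order by Lemma \ref{glue}. After the step with index $j$ we have a configuration $Z_j$ in $\mathbb A^{m_j+1}$ with $r(Z_j)=j+1$ and
\[
\sum_ng_{Z_j}(n)z^n\equiv\sum_{i=q}^j\frac{z^{j-i}}{(1-z)^{m_i+1}}\pmod{z^{j+1}}.
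\]
Take $Z=Z_{r-1}$. Then $r(Z)=r$, and $g_Z(n)=|Z|=N_0$ for $n\ge r$. Comparison with \eqref{theta} shows that $\sum_ng_Z(n)z^n=(1-z)\Theta(z)$.
\end{proof}

\end{document}
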